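\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\id}{id}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mW}{\mathcal{W}}

\begin{document}

\title{The double cross as a sum of four barbells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gabai and Hartman that the double cross family induces the barbell diffeomorphism $\beta$ of the 4-sphere and can be deformed to the barbell family. First, we observe that if a diffeomorphism of the middle level fixes the ascending and descending spheres and takes the finger disks to the Whitney disks, then the family induces the difference of the two diffeomorphisms of $S^4$ obtained from it by surgery. Next, we show that for both families this diffeomorphism can be taken to be a single barbell map. Finally, we do the two surgeries. One kills the barbell map. The other splits it into barbells with unlinked cuffs, of which one is $\beta$ and the rest are trivial.
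\end{abstract}

\maketitle

\section{Introduction}

Let $\beta\in\pi_0\Diff^+(S^4)$ be the class of the Budney--Gabai barbell \cite{BG} whose cuffs form an unlink and whose bar links first the far cuff and then the near one. It agrees with Watanabe's theta class and with Gay's first twin twist \cite{Ko}, and its square is trivial \cite{BG,GayH}.

Gabai and Hartman \cite{GH} realize $\beta$ by two Hatcher-Wagoner families. The \emph{barbell family} has one eye, and its Whitney disk is its finger disk tubed to the finger sphere. The \emph{double cross family}, which they found with Gay, has two eyes. Their Theorem 5.2 says that the double cross induces $\beta$, and that a 2-parameter family of functions and gradient-like vector fields joins it to the barbell family. Their proof cancels an eye, follows the disks through a pictured isotopy, and then applies the switching and cancellation moves of \cite{GGH}. It also needs their \S3, where the barbell family is obtained by sweeping a sphere across a knotted 3-ball.

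We reprove this theorem (Theorem \ref{T: main}) by computing the two induced diffeomorphisms directly, without the moves of \cite{GGH} or any result of \cite{GH}. In \S3 we show that the Whitney disks are the images of the finger disks under one barbell map, and that the induced class is therefore a difference of two barbell maps of $S^4$. In \S4 and \S5 we evaluate this difference. Each cuff of the double cross barbell consists of two spheres joined by a tube, so one term is a sum of four barbells. Their bar words are $1$, $x$, $y$ and $yx$, and only the last one counts. The other term vanishes.

In \cite{GH} the tubes of the double cross are specified by a figure. We follow the accompanying text and prove the theorem for every choice of tubing arcs. The 2-parameter family then comes from the known fact that a pseudo-isotopy of $S^4$ is determined up to isotopy by its end. Thus we prove that it exists but do not draw it, and we do not recover the explicit homotopy with exchange points of \cite[\S4]{GH}.

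The material of \S2 is known, and we include the short proofs. For Lemmas \ref{L: variation} and \ref{L: rules} see \cite[\S5]{BG}, \cite{KMPW} and \cite{Liu}. Barbells are computed from their bar words in \cite{Ko}, and the symmetry used in Lemma \ref{L: words} is that of \cite{BG,GayH}. The action of a barbell map on dual disks, used in \S3, goes back to \cite{BG}; we derive the form we need from Cerf's half-disk trick, as used in \cite{KT}.

\vspace{.4cm}
\noindent\textbf{AI statement:} This note was written by an AI model.

\section{Preliminaries}

Manifolds are smooth and oriented. The group $\pi_0\Diff^+(S^4)$ is abelian, and we write it additively. In particular, an orientation-preserving diffeomorphism of any manifold diffeomorphic to $S^4$ determines an element of it. Homotopic arcs in a 4-manifold are isotopic, which gives the following fact.
\begin{itemize}
\item[$(*)$] Let $S$ be a 2-sphere that bounds a 3-ball in a simply connected 4-manifold $V$. Then any two arcs from $S$ to a given point of $V\setminus S$, with interiors off $S$, are isotopic through such arcs.
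\end{itemize}
Indeed, $\pi_1(V\setminus S)$ is generated by a meridian, and an arc can be changed by a meridian by swinging its end around $S$.

\subsection{Barbells.}
Let $N_n\cong\natural^n S^2\times B^2$ be the exterior of $n$ disjoint neat arcs $a_1,\dots,a_n$ in $B^4$, with meridian spheres $C_1,\dots,C_n$. Disjoint half-disks joining the arcs to $\partial B^4$ meet $N_n$ in disks $E_i$ with $E_i\cdot C_j=\delta_{ij}$. The \emph{variation} of $\phi\in\Diff_\partial(N_n)$ is the map
\[
H_2(N_n,\partial N_n)\to H_2(N_n),\qquad e\mapsto[\phi(e)-e].
\]
Since $H_2(N_n)$ is carried by the boundary, variations add under composition. Since $\phi$ preserves intersection numbers and the intersection form is zero, the matrix $[\phi(E_i)-E_i]\cdot E_j$ is skew-symmetric. Let $\Gamma_n$ be the kernel of $\pi_0\Diff_\partial(N_n)\to\pi_0\Diff_\partial(B^4)$.

We use Dax's theorem in the following form \cite{Da}, \cite[Theorem 0.3]{Ga1}: in a simply connected 4-manifold, a loop of neat arcs with fixed ends whose trace is zero in $H_2$ is null-homotopic through embedded arcs.

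\begin{lemma}\label{L: variation}
An element of $\Gamma_n$ is determined by its variation.
\end{lemma}

\begin{proof}
Let $\phi\in\Gamma_n$ have zero variation. By induction from $\Gamma_0=1$, its extension to $N_{n-1}$ is isotopic to the identity. The isotopy moves $a_n$ around a loop of framed arcs whose trace is $\pm[\phi(E_n)-E_n]=0$. By Dax's theorem and $\pi_2SO(3)=0$, this loop is null-homotopic. So $\phi$ is trivial by isotopy extension.
\end{proof}

\begin{definition}
A \emph{barbell} $(A,C,b)$ in a 4-manifold consists of two disjoint oriented 2-spheres with trivial normal bundles, the \emph{cuffs}, and an arc $b$ from $A$ to $C$ with interior off the cuffs, the \emph{bar}. Identify a regular neighborhood with $N_2$ so that $A=C_1$ and $C=C_2$. Spinning $a_1$ around $C_2$ gives an element $\hat\beta\in\Gamma_2$ with variation
\begin{equation}\label{E: variation}
e\mapsto(e\cdot A)\,C-(e\cdot C)\,A.
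\end{equation}
Its extension by the identity is the \emph{barbell map} $\tau(A,C,b)$. This mapping class depends only on the isotopy class of the barbell \cite[\S5]{BG}.
\end{definition}

The end of a bar can be slid anywhere on its cuff. When it lies on a thin tube, we regard the bar as ending on the core arc of the tube.

\begin{lemma}\label{L: rules}
Barbell maps have the following properties.
\begin{enumerate}
\item If a cuff bounds a 3-ball whose interior misses the barbell, then $\tau$ is trivial.
\item Reversing the orientation of a cuff, or exchanging the cuffs, inverts $\tau$.
\item Suppose that $C$ is obtained by tubing together, along an arc $\ell$, two disjoint oriented spheres $C'$, $C''$ with trivial normal bundles, and that $b$ ends on $\ell$. Let $b'$ and $b''$ continue $b$ along the two halves of $\ell$. Then
\[
\tau(A,C,b)=\tau(A,C',b')\,\tau(A,C'',b'').
\]
The same holds for the first cuff.
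\end{enumerate}
\end{lemma}

\begin{proof}
In (1), a neighborhood of the barbell and the ball is obtained from $N_2$ by filling in one arc. So $\tau$ comes from an element of $\Gamma_1$, whose variation is zero by skew-symmetry.

In (2) and (3), a neighborhood of all the spheres and arcs is $N_2$ or $N_3$, with $A=C_1$. Each barbell in question has $A$ as a cuff, and in $B^4$ this cuff bounds a meridian ball missing the rest of the barbell. By (1), all the maps lie in $\Gamma_2$ or $\Gamma_3$. Now apply Lemma \ref{L: variation}, since \eqref{E: variation} is bilinear and skew in $A$ and $C$.
\end{proof}

Suppose that $A$ and $C$ bound disjoint 3-balls in $S^4$. Their complement has fundamental group free on the oriented meridians $x$ of $A$ and $y$ of $C$. The signed intersections of the bar with the two balls spell a word $\omega$ in $x$ and $y$. This word determines the bar up to isotopy, so we write $\tau(\omega)$ for the barbell map. Swinging the ends of the bar shows that $\tau(x^m\omega y^n)=\tau(\omega)$. By definition, $\beta=\tau(yx)$.

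\begin{lemma}\label{L: words}
We have $\tau(1)=0$, $2\beta=0$, and $\tau(y^{\pm1}x^{\pm1})=\beta$ for all signs.
\end{lemma}

\begin{proof}
The first claim is Lemma \ref{L: rules}(1). Reversing a cuff inverts its letter, so $\tau(y^\epsilon x^\eta)=\epsilon\eta\,\beta$ for $\epsilon,\eta=\pm1$. Exchanging the cuffs inverts the word and swaps the letters, so $\tau(y^{-1}x^{-1})=-\beta$. Hence $\beta=-\beta$.
\end{proof}

\subsection{Finger-Whitney systems.}
Let $X=\#^kS^2\times S^2$. Let $\mG=\bigcup G_i$ and $\mR^{std}$ consist of the spheres $S^2\times\{0\}$ and $\{g\}\times S^2$ in the summands.

\begin{definition}
Let $\mR=\bigcup R_j$ be obtained from $\mR^{std}$ by disjoint finger moves into $\mG$, and let $\mF$ be the disks that undo these moves. A \emph{finger-Whitney system} is a pair $(\mF,\mW)$, where $\mW$ is another set of disjoint framed Whitney disks whose Whitney moves make $\mR$ geometrically dual to $\mG$.
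\end{definition}

We view the disks as neat disks in the exterior $Y$ of $\mR\cup\mG$. Since $X\setminus(\mR^{std}\cup\mG)$ is simply connected, the finger moves can be put in any standard position. Moreover, $Y\setminus\mF$ is simply connected, being homotopy equivalent to the complement of $\mR^{std}$, $\mG$ and the guiding arcs.

We recall the family that a system determines; see \cite[\S4]{Qu} and \cite[\S2]{Ga2}. Let $Z$ be $X\times[0,1]$ with 3-handles attached along $\mG\times\{0\}$ and $\mR\times\{1\}$. Its ends are the 4-spheres $X_\mG$ and $X_\mR$ obtained by surgery on $\mG$ and on $\mR$. Do the Whitney moves along $\mF$ and cancel the handles. This deforms the Morse function and gradient-like vector field of $Z$ to a nonsingular pair, whose flow gives a diffeomorphism $h_\mF\colon X_\mG\to X_\mR$. Define $h_\mW$ in the same way. The first deformation run backwards, followed by the second, is the \emph{Hatcher-Wagoner family} of $(\mF,\mW)$ on $Z\cong S^4\times[0,1]$. It induces the class
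\[
\delta(\mF,\mW)=[h_\mW^{-1}h_\mF]\in\pi_0\Diff^+(S^4),
\]
which depends only on the isotopy classes of $\mF$ and $\mW$.

The next fact is also recalled in the introductions of \cite{GGH,GH}.

\begin{lemma}\label{L: Cerf}
Two Hatcher-Wagoner families on $S^4\times[0,1]$ that induce the same class are joined by a 2-parameter family of functions and gradient-like vector fields, through paths with nonsingular ends.
\end{lemma}

\begin{proof}
Homotopy classes of such paths correspond to isotopy classes of pseudo-isotopies \cite{Ce,HW}. So it suffices to show that a pseudo-isotopy $h$ that is the identity near both ends is trivial. Cap one end with a 5-ball. Since $\pi_0\Diff_\partial(B^5)=0$ \cite{Ce,KM}, the extension of $h$ is isotopic to the identity. The isotopy moves the cap around a loop in the space of oriented embeddings of a ball, which is homotopy equivalent to $SO(5)$. Hence $h$ is isotopic to $(p,r)\mapsto(g_rp,r)$ for a loop $g_r$ in $SO(5)$. This map preserves levels, so it is trivial as a pseudo-isotopy.
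\end{proof}

\section{Whitney disks from barbells}

If a diffeomorphism $\phi$ of $X$ is the identity near $\mR\cup\mG$, then it extends by the identity to diffeomorphisms $\phi_\mG$ of $X_\mG$ and $\phi_\mR$ of $X_\mR$.

\begin{proposition}\label{P: difference}
For such a $\phi$, we have $\delta(\mF,\phi(\mF))=[\phi_\mG]-[\phi_\mR]$.
\end{proposition}

\begin{proof}
Extend $\phi\times\id$ by the identity over the handles of $Z$. The result preserves the handle decomposition and carries the cancellation along $\mF$ to a cancellation along $\mW=\phi(\mF)$. Thus we may take $h_\mW=\phi_\mR h_\mF\phi_\mG^{-1}$, and then $h_\mW^{-1}h_\mF=\phi_\mG\,(h_\mF^{-1}\phi_\mR^{-1}h_\mF)$.
\end{proof}

\begin{construction}\label{C: tubing}
Let $(A,C,b)$ be a barbell in $Y$ with $b$ disjoint from $\mF$. Suppose that $A$ meets $\mF$ transversely in one point, lying on a disk $f$. Suppose that $C$ either misses $\mF$ or meets it transversely in one point, lying on another disk $f'$. Orient $f$ so that $f\cdot A=1$.

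Move the start of $b$ onto $f$, next to $A\cap f$, and replace $f$ by the disk $w$ obtained by tubing it to $C$ along $b$. If $C$ meets $f'$, then $w$ meets $f'$ once and $A$ once. In that case, also replace $f'$ by the disk obtained by tubing it to $A$ along an arc in $w$ joining these two points. Call the resulting set of disjoint framed Whitney disks $\mW(A,C,b)$.
\end{construction}

Any arc for tubing $f$ to $C$ takes this form after sliding its foot along $f$. The arc in $w$ is unique up to isotopy, because $w$ is a disk.

\begin{lemma}\label{L: tubing}
The system $\mW(A,C,b)$ is isotopic to the image of $\mF$ under $\tau(A,C,b)$, and its isotopy class does not depend on $b$.
\end{lemma}

\begin{proof}
The neighborhood $N_2$ of the barbell meets $\mF$ in $E_1$ or in $E_1\cup E_2$, and the construction takes place in $N_2$. In either case, carry out both of its steps on $E_1\cup E_2$. We get disjoint framed disks $E_1',E_2'$ that agree with $E_1,E_2$ near the boundary, with $[E_1'-E_1]=C_2$.

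A neighborhood of $a_i\cup E_i$ in $B^4$ is a half-ball attached to $\partial B^4$. Replacing each $E_i$ by $E_i'$ gives a second embedding of the two half-balls, which agrees with the first near $\partial B^4\cup a_1\cup a_2$. Shrinking the half-balls into a collar of $\partial B^4$ shows that the two embeddings are ambiently isotopic rel $\partial B^4$. So some $\phi\in\Gamma_2$ takes each $E_i$ to $E_i'$. By skew-symmetry $\phi$ has the variation of $\hat\beta$, so $\phi=\hat\beta$ by Lemma \ref{L: variation}. This proves the first claim.

Since $Y\setminus\mF$ is simply connected, two bars differ by isotopies and by crossings through the cuffs. Instead of pushing the bar through a cuff, push the cuff through the bar. This tubes the cuff to a small meridian sphere $S$ of the bar. By Lemma \ref{L: rules}, it replaces $\tau$ by $\tau\psi$, where $\psi$ is a barbell map whose cuffs are $S$ and the other cuff. If that other cuff misses $\mF$, then $\psi$ fixes $\mF$. Otherwise, by the first claim, $\psi(\mF)$ is $\mF$ tubed to $S$ along some arc. As $S$ bounds a ball in $Y\setminus\mF$, the arc can be straightened by $(*)$, so $\psi(\mF)$ is isotopic to $\mF$.
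\end{proof}

Write $\tau_\mG,\tau_\mR\in\pi_0\Diff^+(S^4)$ for the classes of a barbell in $Y$ when it is regarded as lying in $X_\mG$ or in $X_\mR$.

\begin{corollary}\label{C: formula}
We have $\delta(\mF,\mW(A,C,b))=\tau_\mG-\tau_\mR$, and the right side may be computed with any bar from $A$ to $C$ in $Y$. \qed
\end{corollary}

\section{The barbell family}

In both families, each $R_j$ makes one finger move and each $G_i$ receives one. We first set up notation for both.

\begin{construction}\label{C: dual}
Identify a neighborhood of $G_i$ with $G_i\times\{|u+\sqrt{-1}\,v|\le4\}$, so that $\mR^{std}$ meets it in the fiber over $g$. In local coordinates $(s,t)$ on $G_i$ away from $g$, let the incoming finger and its finger disk be
\[
\{t=0,\ u=1-s^2-v^2\}\quad\text{and}\quad\{t=v=0,\ 0\le u\le1-s^2\}.
\]
Let $f_j$ be the finger disk of $R_j$, and let $\alpha_j=f_j\cap R_j$. Using the $u$-axis, put
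\[
G_i'=G_i\times\{2\},\qquad G_i''=G_i\times\{3\},\qquad K_i=G_i\times[0,3].
\]
The hypersurface $K_i$ meets $\mR$ transversely in two arcs: $\sigma_i=\{g\}\times[0,3]\subset R_i$, and the arc $\alpha_j$ of the incoming finger. Surgery on a thin neighborhood of $G_i$ caps off the end $G_i\times\{0\}$ of $K_i$. Thus in $X_\mG$ the spheres $G_i'$ and $G_i''$ bound 3-balls, made from $G_i\times[0,2]$ and $G_i\times[0,3]$. We read bar words using these balls.

Choose any embedded arc $\ell_j\subset R_j\setminus\mG$ that runs from $G_j'$ to $G_j''$ and crosses $\alpha_j$ once, transversely. Let $p_j$ be a point of $\ell_j$ just before the crossing. Let $D_j$ be obtained by tubing $G_j'$ to $G_j''$ along $\ell_j$, the tube being a thin normal circle bundle of $R_j$. The $D_j$ are disjoint spheres in $Y$ with trivial normal bundles, and $D_j$ meets $\mF$ in one point, on $f_j$.
\end{construction}

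Equivalently, $D_j$ is a small sphere linking $\alpha_j$ whose two intersections with $R_j$ have been tubed into parallel copies of $G_j$. This is Quinn's dual sphere \cite{Qu}, as used in \cite[\S5]{GH}. Shrinking a tube is an isotopy, so we may choose a bar first and then take the tubes as thin as we like.

\begin{lemma}\label{L: red}
Let $(D_1,C,b)$ be a barbell in $Y$ whose bar starts at $p_1$. If $C$ and $b$ miss $G_1\times[2,3]$, then $\tau_\mR=0$.
\end{lemma}

\begin{proof}
A thin neighborhood $U$ of $R_1\cup(G_1\times[2,3])$ contains $D_1$ and meets the rest of the barbell in an initial segment of $b$. It is a punctured $S^2\times S^2$, so surgery on $R_1$ turns it into a 4-ball. In the sphere $R_1$, the arc $\ell_1$ is isotopic rel ends to $\{g\}\times[2,3]$. Hence $D_1$ is isotopic in $U\setminus R_1$ to the boundary of the 3-ball $(G_1\setminus\text{open disk})\times[2,3]$. By $(*)$ the bar can be moved off this ball, and Lemma \ref{L: rules}(1) applies.
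\end{proof}

For the barbell family, $k=1$. The \emph{finger sphere} is a meridian sphere of the guiding arc that encloses the finger. We take it to be the boundary of the 3-ball
\[
P=\{u=-1,\ s^2+t^2+v^2\le4\}.
\]
The Whitney disk is $f_1$ tubed to $\partial P$, along any arc.

\begin{proposition}[{\cite[\S3]{GH}}]\label{P: barbell}
The barbell family induces $\beta$.
\end{proposition}

\begin{proof}
The Whitney disk is $\mW(D_1,\partial P,b)$ for some $b$, so Corollary \ref{C: formula} applies. The disjoint hypersurfaces $K_1$ and $P$ have boundary, so they do not separate $X\setminus\mR$. Choose a bar from $p_1$ to $\partial P$ whose interior misses $\mR\cup K_1\cup P$. Then $\tau_\mR=0$ by Lemma \ref{L: red}.

By Lemma \ref{L: rules}(3), $\tau_\mG$ is the sum of two barbell maps, with cuffs $G_1',\partial P$ and $G_1'',\partial P$. Each pair bounds disjoint balls in $X_\mG$, and the bars meet these balls only while running along $\ell_1$. The circle $P\cap R_1$ cuts $R_1$ into a disk containing $\sigma_1$ and a fingertip containing $\alpha_1$. Each bar starts in the first disk and reaches $p_1$ in the fingertip. A visit to the fingertip and back contributes $y^{\pm1}y^{\mp1}=1$. Only the bar from $G_1''$ crosses $\alpha_1$, and it does so just before reaching $p_1$. The two words are therefore $x^my^{\pm1}$ and $x^ny^{\pm1}x^{\pm1}$. By Lemma \ref{L: words}, $\tau_\mG=0+\beta$.
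\end{proof}

\section{The double cross family}

\begin{construction}[{\cite[\S5]{GH}}]\label{C: double cross}
Let $k=2$. Push a finger of $R_1$ into $G_2$ and a finger of $R_2$ into $G_1$. In the notation of \cite{GH}, the finger disks are $f_{12}=f_1$ and $f_{21}=f_2$, and their dual spheres are $f_{12}^{\mathrm{dual}}=D_1$ and $f_{21}^{\mathrm{dual}}=D_2$. Let $w_{12}$ be $f_{12}$ tubed to $D_2$ along any arc. Let $w_{21}$ be $f_{21}$ tubed to $D_1$ along an arc in $w_{12}$ from $w_{12}\cap f_{21}$ to $w_{12}\cap D_1$. The \emph{double cross family} is the family of the system $(\{f_{12},f_{21}\},\{w_{12},w_{21}\})$.
\end{construction}

\begin{theorem}\label{T: main}
For every choice of tubing arcs, the double cross family induces $\beta$. Moreover, there is a 2-parameter family of functions and gradient-like vector fields interpolating between the double cross family and the barbell family.
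\end{theorem}

\begin{proof}
The Whitney disks are $\mW(D_1,D_2,b)$ for some $b$, so Corollary \ref{C: formula} applies. As before, choose a bar from $p_1$ to $p_2$ whose interior misses $\mR\cup K_1\cup K_2$. The cuff $D_2$ misses $G_1\times[2,3]$, because the finger of $R_2$ reaches only $u=1$. So $\tau_\mR=0$ by Lemma \ref{L: red}.

Apply Lemma \ref{L: rules}(3) to both cuffs. Then $\tau_\mG$ is the sum of four barbell maps, with cuffs $A_1\in\{G_1',G_1''\}$ and $A_2\in\{G_2',G_2''\}$. Each pair bounds disjoint balls in $X_\mG$, made from $K_1$ and $K_2$. The bar runs along $\ell_1$ from $A_1$ to $p_1$, crosses to $p_2$ without meeting the balls, and runs along $\ell_2$ to $A_2$.

Along $\ell_1$ the bar may cross $\sigma_1\subset K_1$, which gives an initial power of $x$. It then crosses $\alpha_1\subset K_2$, once, exactly when $A_1=G_1''$. Along $\ell_2$ it first crosses $\alpha_2\subset K_1$, once, exactly when $A_2=G_2''$. It may then cross $\sigma_2\subset K_2$, which gives a final power of $y$. Discarding the initial and final powers leaves the words
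\[
\begin{array}{c|cc}
 & A_2=G_2' & A_2=G_2''\\ \hline
A_1=G_1' & 1 & x^{\pm1}\\
A_1=G_1'' & y^{\pm1} & y^{\pm1}x^{\pm1}
\end{array}
\]
The words $1$, $x^{\pm1}$ and $y^{\pm1}$ all give $\tau(1)=0$, and the remaining word gives $\beta$ by Lemma \ref{L: words}. Hence the double cross family induces $\tau_\mG-\tau_\mR=\beta$.

By Proposition \ref{P: barbell} the barbell family induces the same class, and Lemma \ref{L: Cerf} gives the 2-parameter family.
\end{proof}

\end{document}
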